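\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[The range of the gradient estimate on K\"ahler manifolds]
{The range of the sharp gradient estimate for harmonic functions on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete K\"ahler manifold of complex dimension $m$ with $\Ric\geq-2(m+1)$, we extend the sharp $L^p$ gradient estimate of Munteanu and Wang from $p\le 2m+4$ to $p\le 4m^2+10m+10$. Quadratic growth in $m$ is optimal: in high dimensions the estimate fails for $p\geq Cm^2$. The corresponding pointwise estimate fails in every dimension $m\geq2$, even for K\"ahler--Einstein metrics. The spectral bound for the $p$-Laplacian and its splitting theorem hold in the new range.
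\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the growth of positive harmonic functions under a Ricci curvature lower bound. Let $(M,g)$ be a complete K\"ahler manifold of complex dimension $m\geq2$. As in \cite{MW}, the Riemannian metric is $\mathrm{Re}(g_{\alpha\bar\beta}dz^\alpha d\bar z^\beta)$, so that $\Delta u=4g^{\alpha\bar\beta}u_{\alpha\bar\beta}$, and the complex hyperbolic space $\mathbb{CH}^m$ has $\Ric=-2(m+1)$.

If $\Ric\geq-2(m+1)$, then Yau's gradient estimate \cite{Y1}, in the sharp form of \cite{LW2}, gives
\begin{equation}\label{Yau}
|\nabla\ln u|^2\le 4m^2+2m-2
\end{equation}
for each positive harmonic function $u$ on $M$. G.~Liu \cite{Liu} lowered the right side by a positive constant depending on $m$. Munteanu and L.~Wang \cite{MW} asked whether one always has the bound valid on $\mathbb{CH}^m$,
\begin{equation}\label{point}
|\nabla\ln u|^2\le 4m^2.
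\end{equation}
Extending the case $p=2$ due to Munteanu \cite{M}, they proved the integral version
\begin{equation}\label{MW}
\int_M u|\nabla\ln u|^p\phi^2\le\big((2m)^p+\epsilon\big)\int_Mu\phi^2+\frac{c}{\epsilon}\int_Mu|\nabla\phi|^2
\end{equation}
for $p\le 2m+4$, where $\epsilon>0$ and $\phi$ is a cut-off function. They obtained it for all $p\geq 2$ when the bottom of the spectrum is maximal, $\lambda_1(M)=m^2$. We know of no later improvement of these results.

Our first theorem gives a range of exponents quadratic in $m$, and removes $\epsilon$. Throughout, we write
\[
p_m=4m^2+10m+10.
\]

\begin{theorem}\label{A}
Let $(M,g)$ be a complete K\"ahler manifold of complex dimension $m\geq2$ with $\Ric\geq-2(m+1)$, and let $u>0$ be harmonic on $M$. Then
\[
\int_M u|\nabla\ln u|^p\phi^2\le(2m)^p\int_Mu\phi^2+c(m)\int_Mu|\nabla\phi|^2
\]
for all $0<p\le p_m$ and all compactly supported Lipschitz functions $\phi$.
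\end{theorem}

On surfaces, for example, the range grows from $p\le8$ to $p\le46$. The pointwise question, however, has a negative answer.

\begin{theorem}\label{B}
For every $m\geq2$, the cone $\{(z,w)\in\mathbb C^{m-1}\times\mathbb C:|z|<w+\bar w\}$ has a complete K\"ahler metric with $\Ric=-2(m+1)$ and a positive harmonic function $u$ such that
\[
|\nabla\ln u|^2\geq4m^2+\frac{m-1}5\qquad\text{on }\{z=0\}.
\]
\end{theorem}

So a term of order $m$ is necessary in \eqref{Yau}. The integral estimate also breaks down, at an exponent of the same order as $p_m$.

\begin{theorem}\label{C}
There are absolute constants $m_0,C_0$ with the following property. For each $m\geq m_0$ there exist a complete K\"ahler manifold $M$ of complex dimension $m$ with $\Ric\geq-2(m+1)$, a positive harmonic function $u$, and compactly supported Lipschitz functions $\phi_i\geq 0$, such that $\int_Mu\phi_i^2\to\infty$, $\int_Mu|\nabla\phi_i|^2\to0$, and
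\[
\int_Mu|\nabla\ln u|^p\phi_i^2\geq2\,(2m)^p\int_Mu\phi_i^2\qquad\text{for all }p\geq C_0m^2.
\]
\end{theorem}

Hence for large $m$ the supremum of the exponents for which \eqref{MW} always holds lies between $4m^2+10m+10$ and $C_0m^2$. In particular, the hypothesis $\lambda_1(M)=m^2$ cannot be dropped from the result of \cite{MW} for all $p$. We do not determine the exact supremum, nor prove that it is finite when $m<m_0$.

Theorem \ref{A} has consequences for the bottom spectrum of the $p$-Laplacian,
\[
\lambda_{1,p}(M)=\inf_{\phi\in C_0^\infty(M)}\frac{\int_M|\nabla\phi|^p}{\int_M|\phi|^p}.
\]

\begin{theorem}\label{D}
Let $(M,g)$ be a complete noncompact K\"ahler manifold of complex dimension $m\geq2$ with $\Ric\geq-2(m+1)$, and let $1\le p\le p_m$. Then
\[
\lambda_{1,p}(M)\le\Big(\frac{2m}p\Big)^p.
\]
If equality holds and $M$ has more than one end, then $M=\mathbb R\times N$ with $N$ compact and
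\[
g=dt^2+e^{-4t}\omega_2^2+e^{-2t}(\omega_3^2+\dots+\omega_{2m}^2),
\]
where $\omega_2,\dots,\omega_{2m}$ is a local orthonormal coframe of $N$.
\end{theorem}

For $p=2$ this is due to Munteanu \cite{M}; see \cite{CC} for a recent survey. In \cite{MW} the inequality is proved for $p\le2m+4$ and the splitting for $p\le2m$. Under a bisectional curvature bound the inequality is known for all $p$ \cite{BCS}. Our examples do not decide it for $p>p_m$.

We now indicate the methods. The idea of treating the two parts $u_{\alpha\bar\beta}$ and $u_{\alpha\beta}$ of the Hessian by separate identities comes from \cite{M,MW}; see also \cite{Liu}. We subtract the model Hessian first and keep the entire quadratic form in the remainder. It stays positive definite up to the exponent $p_m$. The metric in Theorem \ref{B} is a known one, obtained by Calabi's ansatz \cite{Ca} (see \cite{Bl,WYZR}); the new point is the harmonic function. For Theorem \ref{C} we localize a similar example inside $\mathbb{CH}^m$, which can be done with small error when $m$ is large, and insert copies of it into a quotient of $\mathbb{CH}^m$ at infinitely many scales.

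Theorem \ref{A} is proved in Section \ref{S2}, and Theorem \ref{D} in Sections \ref{S3} and \ref{S4}. Sections \ref{S5} and \ref{S6} contain the examples for Theorems \ref{B} and \ref{C}.

\section{The integral gradient estimate}\label{S2}

Let $u>0$ be harmonic on an open set $\Omega\subset M$. Put
\[
f=\ln u,\qquad Q=|\nabla f|^2,\qquad H=\nabla^2f,\qquad k=2m^2+5m+3,
\]
so that $\Delta f=-Q$ and $p_m=2k+4$. Where $Q>0$, take an orthonormal frame with $e_1=\nabla f/|\nabla f|$ and $e_2=Je_1$, and define the trace-free tensor
\[
E=H+\frac Q{2m}\,\mathrm{diag}(0,2,1,\dots,1).
\]
The deviation from the model is measured by
\[
\mathcal D=Q^k|E|^2+(Q-4m^2)^2,
\]
where $Q^k|E|^2$ is taken to be zero if $Q=0$.

\begin{proposition}\label{main}
Assume $\Ric\geq-2(m+1)$ and $|\nabla f|\le\Gamma$ on $\Omega$. There are $\delta,C>0$, depending only on $m$ and $\Gamma$, such that
\begin{equation}\label{strong}
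\int_\Omega u\big(Q^{k+2}-(4m^2)^{k+2}+\delta\mathcal D\big)\phi^2\le C\int_\Omega u|\nabla\phi|^2
\end{equation}
for every Lipschitz function $\phi$ with compact support in $\Omega$.
\end{proposition}

\begin{proof}
Write $\dv_fX=u^{-1}\dv(uX)$, so that $\dv_f\nabla f=0$. For a symmetric endomorphism $S$, let $S^J=\frac12(S-JSJ)$ be its orthogonal projection onto the endomorphisms commuting with $J$. We have
\[
\dv H=\nabla\Delta f+\Ric(\nabla f),\qquad \dv H^J=\tfrac12\nabla\Delta f,
\]
the second formula being the K\"ahler identity $f_{\alpha\bar\beta\beta}=f_{\beta\bar\beta\alpha}$. Since $\nabla\Delta f=-2H\nabla f$, at points where $Q>0$ we get
\begin{align*}
\dv_f(H\nabla f)&=|H|^2-QH_{11}+\Ric(\nabla f,\nabla f),\\
\dv_f(H^J\nabla f)&=|H^J|^2-QH_{11}+QH^J_{11}.
\end{align*}
Using $\operatorname{tr}E=0$ and $H^J=E^J-\frac Q{2m}I$, these become
\begin{align*}
\dv_f(H\nabla f)&=|E|^2-\frac Qm(E_{22}-E_{11})-QE_{11}+\frac{m+1}{2m^2}Q^2+\Ric(\nabla f,\nabla f),\\
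\dv_f(H^J\nabla f)&=|E^J|^2+\frac Q2(E_{22}-E_{11}).
\end{align*}
Moreover, $\dv_f(Q^j\nabla f)=2jQ^jE_{11}$. Therefore the smooth vector field
\[
Y=\Big(H+\frac2mH^J\Big)\nabla f+\frac Q{m^2}\nabla f=\Big(E+\frac2mE^J\Big)\nabla f
\]
satisfies
\[
\dv_fY\geq|E|^2+\frac2m|E^J|^2-\frac{m^2-2}{m^2}QE_{11}+\frac{m+1}{2m^2}Q(Q-4m^2).
\]
To cancel the remaining linear term, set
\[
X=Q^kY+\frac{m^2-2}{2m^2(k+1)}\big(Q^{k+1}-(4m^2)^{k+1}\big)\nabla f.
\]
As $\nabla Q=2E\nabla f$, we obtain
\begin{equation}\label{divX}
\dv_fX\geq Q^k\mathcal Q(E)+\frac{m+1}{2m^2}Q^{k+1}(Q-4m^2),
\end{equation}
where
\[
\mathcal Q(E)=|E|^2+\frac2m|E^J|^2+2k\Big\langle Ee_1,Ee_1+\frac2mE^Je_1\Big\rangle.
\]
At critical points of $f$ both sides of \eqref{divX} vanish.

We claim that $\mathcal Q$ is positive definite on trace-free symmetric tensors. Let $x=E_{11}$ and $y=E_{22}$. Let $v$ and $b$ be the projections of $Ee_1$ and $-JEe_2$ to $\{e_1,e_2\}^\perp$, and let $E'$ be the restriction of the form $E$ to this subspace. Then $\operatorname{tr}E'=-(x+y)$ and
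\begin{gather*}
|E|^2=x^2+y^2+2E_{12}^2+2|v|^2+2|b|^2+|E'|^2,\\
E^Je_1=\tfrac12(x+y)e_1+\tfrac12(v+b),\qquad
|E^J|^2=\tfrac12(x+y)^2+|v+b|^2+|(E')^J|^2.
\end{gather*}
The trace part of $E'$ contributes $(x+y)^2/(2m-2)$ to both $|E'|^2$ and $|(E')^J|^2$. Denoting the trace-free part by $E'_0$ and putting $d=\frac3{2(m-1)}$, we find
\begin{align*}
\mathcal Q(E)\geq{}&|E'_0|^2+2E_{12}^2+\Big[(1+2k)x^2+y^2+d(x+y)^2+\frac{2k}mx(x+y)\Big]\\
&+\Big[(2+2k)|v|^2+2|b|^2+\frac2m|v+b|^2+\frac{2k}m\langle v,v+b\rangle\Big].
\end{align*}
The two brackets are given by $2\times2$ matrices with positive diagonal entries and determinants
\[
1+2d+\frac k{m^2}\Big(2m^2+5m+3+\frac3{m-1}-k\Big),\qquad
4+\frac8m+\frac k{m^2}(4m^2+8m-k).
\]
Both are positive for our choice of $k$. This proves the claim.

Next, the function
\[
Q\mapsto Q^{k+1}(Q-4m^2)-\frac{Q^{k+2}-(4m^2)^{k+2}}{k+2}
\]
vanishes at $4m^2$ and has derivative $(k+1)Q^k(Q-4m^2)$. So on $[0,\infty)$ it dominates a positive multiple of $(Q-4m^2)^2$. With $c_0=2m^2(k+2)/(m+1)$, \eqref{divX} now gives
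\[
c_0\dv_fX\geq Q^{k+2}-(4m^2)^{k+2}+2\delta\mathcal D
\]
for some $\delta>0$. Finally, $Q\le\Gamma^2$ implies $|X|^2\le C\mathcal D$, whence
\[
c_0\int_\Omega u\phi^2\dv_fX=-2c_0\int_\Omega u\phi\langle X,\nabla\phi\rangle
\le\delta\int_\Omega u\mathcal D\phi^2+C\int_\Omega u|\nabla\phi|^2.
\]
This proves \eqref{strong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{Yau}, Proposition \ref{main} applies with $\Omega=M$ and gives the case $p=p_m$. Smaller exponents follow because $(s^p-1)/p$ is nondecreasing in $p>0$, where $s=|\nabla f|/(2m)$.
\end{proof}

\section{Bottom spectrum of the $p$-Laplacian}\label{S3}

We prove the inequality in Theorem \ref{D} with the Green's function as a test function, following \cite{M,MW}. By H\"older's inequality $p\lambda_{1,p}^{1/p}$ is nondecreasing in $p$. Thus for both parts of the theorem we may assume $p=p_m$, and we may also assume $\lambda_{1,p}(M)>0$.

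Two known facts about manifolds with Ricci curvature bounded below are needed. First, $\lambda_{1,p}(M)>0$ implies $\lambda_1(M)>0$; this is derived from \cite{SW} in \cite[Section 3]{MW}. Second, by \cite{MSW}, the minimal Green's function $G=G(x_0,\cdot)$ then satisfies
\begin{equation}\label{green}
C^{-1}R\le\int_{B(R)}G\le CR
\end{equation}
for large $R$, where $B(R)=B(x_0,R)$.

Let $0\le\phi\le1$ be a piecewise linear function of the distance $r$ to $x_0$, equal to $1$ for $2\le r\le R$ and to $0$ for $r\le1$ and $r\geq2R$. By the local gradient estimate \cite{CY}, $|\nabla\ln G|$ is bounded outside $B(\frac12)$. Use $G^{1/p}\phi$ as a test function and apply \eqref{strong} to $\phi^{p/2}$. This gives
\begin{align*}
p^p\lambda_{1,p}(M)\int_MG\phi^p&\le\int_MG\,|\phi\nabla\ln G+p\nabla\phi|^p\\
&\le(2m)^p\int_MG\phi^p+C\int_MG|\nabla\phi|.
\end{align*}
By \eqref{green}, as $R\to\infty$ the last integral stays bounded while $\int_MG\phi^p\to\infty$. Hence $\lambda_{1,p}(M)\le(2m/p)^p$.

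\section{Rigidity in the case of equality}\label{S4}

Assume that $\lambda_{1,p}(M)=(2m/p)^p$ with $p=p_m$, and that $M$ has at least two ends. We use the harmonic functions attached to ends, as in the work of P.~Li and J.~Wang \cite{LW1,LW2,LW3} and in \cite{MW}. The term $\mathcal D$ in \eqref{strong} lets us absorb the boundary terms without evaluating them.

\begin{lemma}
$M$ has exactly one nonparabolic end.
\end{lemma}

\begin{proof}
There is at least one, since $\lambda_1(M)>0$. Suppose there are two, and call one of them $\mathcal E$. By \cite{LT}, the harmonic functions on $B(R)$ equal to $0$ on $\partial B(R)\cap\mathcal E$ and to $1$ on the rest of $\partial B(R)$ subconverge to a harmonic function $0<u<1$ of finite energy. The maximum principle gives $u\le CG$ on $\mathcal E$.

A harmonic function of finite energy on a complete K\"ahler manifold is pluriharmonic \cite{L}. So on the universal cover $u$ is the real part of a holomorphic map to a half-plane, and the Schwarz lemma \cite{Y2} gives $|\nabla\ln u|\le\Gamma:=\sqrt{2m+2}<2m$. Thus $u\geq ce^{-\Gamma r}$, and \eqref{green} implies $\mathrm{Vol}(\mathcal E\cap B(R))\le CRe^{\Gamma R}$.

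Choose $\alpha$ with $\Gamma<p\alpha<2m$. Let $\psi$ be the function $\min\{1,e^{-\alpha(r-R)}\}$ on $\mathcal E$, cut off in a fixed neighborhood of $\partial\mathcal E$. Then $\psi\in W^{1,p}(M)$ and $\int|\nabla\psi|^p\le C+\alpha^p\int\psi^p$. Since $\mathcal E$ has infinite volume, letting $R\to\infty$ gives $\lambda_{1,p}(M)\le\alpha^p$, a contradiction.
\end{proof}

Let $\mathcal E$ be the nonparabolic end. As recalled in \cite[Section 4]{MW}, $M\setminus\mathcal E$ has finite volume \cite{LW1}, and there is a nonconstant harmonic function $u>0$ on $M$ \cite{LT} such that $u\in L^2(\mathcal E)$ \cite{LW1} and $A=\int_{\{u=s\}}|\nabla u|$ is finite and independent of $s$ \cite[Lemma 5.1]{LW3}. With $f=\ln u$, put
\begin{equation}\label{phiT}
\phi_T=\min\{1,(2-|f|/T)_+\}.
\end{equation}
The co-area formula gives $\int_Mu|\nabla\phi_T|^2=2A/T$. The support of $\phi_T$ has finite volume, and $u$ is bounded there. Multiplying by distance cut-offs, we therefore get compactly supported $0\le\phi_i\le1$ with $\phi_i\to1$ and $\int_Mu|\nabla\phi_i|^2\to0$, and with $|\nabla\phi_i|$ uniformly bounded.

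For $\phi=\phi_i$, the test function $u^{1/p}\phi$ and Taylor's formula give
\[
(2m)^p\int_Mu\phi^p\le\int_MuQ^{k+2}\phi^p+p\int_MQ^{k+1}\langle\nabla u,\nabla\phi^p\rangle+C\int_Mu|\nabla\phi|^2.
\]
Since $u$ is harmonic, we may replace $Q^{k+1}$ in the middle term by $Q^{k+1}-(4m^2)^{k+1}$, which is bounded in absolute value by $C\mathcal D^{1/2}$. Hence
\[
0\le\int_Mu\Big(Q^{k+2}-(4m^2)^{k+2}+\frac\delta2\mathcal D\Big)\phi^p+C\int_Mu|\nabla\phi|^2.
\]
Together with \eqref{strong} for $\phi^{p/2}$, this yields $\int_Mu\mathcal D\phi_i^p\to0$. So $Q\equiv4m^2$ and $E\equiv0$.

The function $t=f/(2m)$ now satisfies $|\nabla t|=1$ and $\nabla^2t=-\mathrm{diag}(0,2,1,\dots,1)$. Its flow identifies $M$ with $\mathbb R\times N$, where $N=\{t=0\}$. The eigenspaces of $\nabla^2t$ are parallel along the flow lines, because $\nabla t$ and $J\nabla t$ are. Integrating along these lines gives the stated metric. If $N$ were noncompact, $\mathbb R\times N$ would have one end. This completes the proof of Theorem \ref{D}.

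\section{A counterexample to the pointwise estimate}\label{S5}

From now on $n=m-1$, $(z,w)\in\mathbb C^n\times\mathbb C$ and $y=w+\bar w$. We first record the formulas of Calabi's ansatz. Given $\psi(y)$, let $s=e^\sigma=|z|^2e^{\psi(y)}$. Consider a potential $\Phi=\varphi(\sigma)+\chi(y)$, and put
\[
x=\varphi'(\sigma),\qquad\Theta=\varphi''(\sigma),\qquad B=\chi''+x\psi''.
\]
If $g_{FS}$ denotes the complex Hessian of $\ln|z|^2$, then for $z\neq0$ the complex Hessian of $\Phi$ is
\begin{equation}\label{calabi}
g=\Theta|\partial\sigma|^2+x\,g_{FS}+B|dw|^2,\qquad\det g=\Theta x^{n-1}B|z|^{-2n}.
\end{equation}
For a function $v(\sigma,y)$ it follows that
\begin{equation}\label{lap}
\frac14|\nabla v|^2=\frac{v_\sigma^2}\Theta+\frac{v_y^2}B,\qquad
\frac14\Delta v=\frac{v_{\sigma\sigma}}\Theta+\Big(\frac{n-1}x+\frac{\psi''}B\Big)v_\sigma+\frac{v_{yy}}B.
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
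Let $c=\frac m{m+1}$, $q=2-\frac1m$, $\psi=-2\ln y$ and $\chi=c\psi$. The cone is $\{y>0,\ s<1\}$. Set
\[
P(x)=x^n(x^2+qx+c),\quad\text{so that}\quad P'=x^{n-1}(x+c)\big(n+(m+1)x\big),
\]
and determine $x(\sigma)$, hence $\varphi$, by
\[
\frac{dx}{d\sigma}=\Theta=\frac{P(x)}{x^{n-1}(x+c)}.
\]
As $\Theta\sim x^2$ at infinity, we can require $x\to\infty$ as $s\to1$. As $\Theta=x+O(x^2)$ is analytic at $0$, $x$ is an analytic function of $s\in[0,1)$ with $x(0)=0$ and $dx/ds>0$. So $g$ is a smooth K\"ahler metric on the whole cone, with $B=2(x+c)/y^2$. It is complete, because $g\geq2c\,y^{-2}|dw|^2$ and $|\nabla\ln(1+x)|$ is bounded. By \eqref{calabi},
\[
\ln\det g-(m+1)\Phi=\ln(2P)-n\sigma-(m+1)\varphi.
\]
The $\sigma$-derivative of the right side is $\Theta P'/P-n-(m+1)x=0$. Therefore $\Ric=-2(m+1)$.

Define $a>1$ by $a(a-1)=n(2m-1)+\frac1{10}$. By \eqref{lap}, the function $u=y^ah(x)$ is harmonic if
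\begin{equation}\label{ode}
(Ph')'+\tfrac12a(a-1)x^{n-1}h=0.
\end{equation}
The origin is a regular singular point with exponents $0$ and $1-n\le0$. So there is a solution analytic on $[0,\infty)$ with $h(0)=1$. We claim that $h>0$.

Suppose $h(x_0)=0$, and let $b=\sqrt c$. Integration by parts gives
\[
0<\int_0^{x_0}x^n\big((x+b)h'+mh\big)^2=\int_0^{x_0}x^n(x+b)^2(h')^2-mnb\int_0^{x_0}x^{n-1}h^2.
\]
Since $b\geq\frac{2m}{2m+1}>\frac q2$ and $4bx\le(x+b)^2$, we have $P\geq\frac{2b+q}{4b}x^n(x+b)^2$. Multiplying \eqref{ode} by $h$ and integrating over $[0,x_0]$, we conclude that
\[
a(a-1)>\frac{mn(2b+q)}2\geq n\Big(2m-1+\frac1{4m+2}\Big)\geq n(2m-1)+\frac1{10}.
\]
This contradiction shows that $u>0$.

On $\{z=0\}$ we have $|\nabla\ln u|^2=2a^2/c$. The identity
\[
\big(a-\tfrac12\big)^2-\big(\tfrac75m-1\big)^2=\big(\tfrac m5-\tfrac12\big)^2+\tfrac1{10}
\]
gives $a\geq\frac75m-\frac12$, and so $a^2=a(a-1)+a\geq2m^2-\frac85m+\frac35$. Consequently
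\[
\frac{2a^2}c\geq4m^2+\frac{2(m-1)(2m-3)}{5m}\geq4m^2+\frac{m-1}5.\qedhere
\]
\end{proof}

\section{Failure of the integral estimate for large exponents}\label{S6}

To prove Theorem \ref{C} we construct a manifold on which $|\nabla\ln u|\geq2m+\varepsilon$ on a set carrying a fraction $e^{-Cm}$ of the measure $u\,d\mathrm{vol}$. In this section $C$ and the constants in $O(\cdot)$ are absolute, and in particular independent of $m$ and $\varepsilon$. The number $\varepsilon>0$ is a sufficiently small absolute constant, and $m\geq\varepsilon^{-2}$ is sufficiently large.

For a function $F$ we write
\[
V=e^{-F}\Delta e^F,\qquad\mathcal H=-\nabla^2F+\frac1{2m}dF\otimes dF.
\]
The first lemma reduces our task to finding an approximately harmonic function.

\begin{lemma}\label{stable}
Let $M$ be a connected Riemannian manifold of real dimension $2m\geq4$, and let $F:M\to\mathbb R$ be smooth, proper and onto, without critical points. Assume that
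\[
\Ric\geq-\tfrac52m,\qquad\mathcal H\geq\tfrac74m\,g,\qquad|V|+|\nabla V|\le\delta m
\]
with $\delta<\frac12$, and that $V=0$ and $|\nabla F|=2m$ wherever $F$ is sufficiently large. Then there is a harmonic function $u>0$ on $M$ with $|\nabla\ln u-\nabla F|\le2\delta$.
\end{lemma}

\begin{proof}
For large $T$ and $\theta\in[0,1]$, consider on $\{|F|\le T\}$ the equation
\begin{equation}\label{cont}
\Delta v+2\langle\nabla F,\nabla v\rangle+|\nabla v|^2+\theta V=0,
\end{equation}
with $v=0$ on $\{F=T\}$ and $v_\nu=0$ on $\{F=-T\}$. Here $\nu$ is the outer normal. We claim that if $\Gamma=\max|\nabla v|\le1$, then $\Gamma\le2\delta$.

Suppose $\Gamma>0$, and consider a point where it is attained. If the point lies on $\{F=-T\}$, then $\nabla v\perp\nabla F$ and
\[
\tfrac12\partial_\nu|\nabla v|^2=\nabla^2F(\nabla v,\nabla v)/|\nabla F|<0.
\]
If it lies on $\{F=T\}$, where $\dv(\nabla F/|\nabla F|)=-2m$, then
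\[
\tfrac12\partial_\nu|\nabla v|^2=v_\nu(\Delta v+2mv_\nu)=-v_\nu^2(2m+v_\nu)<0.
\]
So the point is interior, and there Bochner's formula gives
\[
0\geq|\nabla^2v|^2+(\Ric-2\nabla^2F)(\nabla v,\nabla v)-\delta m\Gamma.
\]
Now $\Ric-2\nabla^2F\geq mg-\frac1mdF\otimes dF$, while \eqref{cont} implies
\[
|\nabla^2v|^2\geq\frac{(\Delta v)^2}{2m}\geq\frac1m\langle\nabla F,\nabla v\rangle^2-\frac{(\Gamma^2+\delta m)^2}{2m}.
\]
Hence $\Gamma^2\le\frac12(\Gamma^2/m+\delta)^2+\delta\Gamma$, which is impossible if $2\delta<\Gamma\le1$. This proves the claim.

The set of $\theta$ for which there is a solution with $\max|\nabla v|<1$ contains $0$. It is open, as the linearized problem is invertible by the maximum principle. It is closed by the claim and elliptic estimates; note that the two boundary conditions are imposed on disjoint closed hypersurfaces. For $\theta=1$ the function $e^{F+v}$ is harmonic. Normalize $v$ at a fixed point and let $T\to\infty$ along a subsequence.
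\end{proof}

We will use the moment map description of circle invariant K\"ahler metrics (cf.\ \cite{PP}). Let $K(z,\tau)$ be a real function with $h=(K_{\alpha\bar\beta})>0$ and $W=-K_{\tau\tau}>0$. Then
\begin{equation}\label{gK}
g_K=h+\frac W4d\tau^2+\frac1W\big(dt-\mathrm{Im}(K_{\tau\alpha}dz^\alpha)\big)^2
\end{equation}
is the K\"ahler metric with potential $K-\tau K_\tau$ in the holomorphic coordinates $z$ and $w=\frac12K_\tau+it$. Its volume element is $\frac12\det h\,dz\,d\tau\,dt$, where $dz$ is Lebesgue measure. The functions
\[
K_0=\tau|z|^2+\ln\tau,\qquad F_0=-m\ln\tau
\]
describe $\mathbb{CH}^m$, with $1/\tau=y-|z|^2$. Here $V=0$, $|\nabla F_0|=2m$ and $\mathcal H\geq2mg$.

The local geometry of $(g_K,dF)$ is unchanged by complex affine changes of $z$ and by rescaling $\tau$. It is also unchanged by adding constants to $K$ and $F$, and by adding to $K$ the product of $\tau$ and a pluriharmonic function of $z$. We call these added terms \emph{trivial}.

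To a pair $(\beta,\eta)$ of smooth functions of $(z,\rho)\in U\times[0,1]$, where $U\subset\mathbb C^n$, we associate
\begin{equation}\label{pair}
K=K_0+\tau\beta(z,1/\tau),\qquad F=F_0+m\,\eta(z,1/\tau),\qquad\tau\geq1.
\end{equation}
Then $h/\tau=I+(\beta_{\alpha\bar\gamma})$, $\tau^2W=1-\rho\beta_{\rho\rho}$ and $\tau F_\tau=-m(1+\rho\eta_\rho)$, with $\rho=1/\tau$. The \emph{norm} of the pair is the supremum of the absolute values of all partial derivatives of $\beta,\eta$ of order at most $4$. The pair is \emph{admissible} if its norm is at most $1$, and $\tau^2W$ and the eigenvalues of $h/\tau$ lie in $[\frac12,2]$.

\begin{lemma}\label{lip}
At each point $(z_0,\tau_0)$ with $\tau_0\geq1$, the numbers $|\nabla F|$, $V$, $|\nabla V|$ and the least eigenvalues of $\Ric$ and $\mathcal H$ are Lipschitz functions of the admissible pair, with Lipschitz constant at most $m^C$.
\end{lemma}

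\begin{proof}
Substitute $z=z_0+z'/\sqrt{\tau_0}$ and $\tau=\tau_0\tau'$. Up to trivial terms, $K$ and $F$ keep the form \eqref{pair}, with $\eta$ replaced by $\eta(z_0+z'/\sqrt{\tau_0},\rho/\tau_0)$ and $\beta$ by
\[
\tau_0\Big[\beta\Big(z_0+\frac{z'}{\sqrt{\tau_0}},\frac\rho{\tau_0}\Big)-\beta(z_0,0)-d_z\beta(z_0,0)\frac{z'}{\sqrt{\tau_0}}\Big].
\]
This operation is linear, and the derivatives of order at most $4$ of the new pair at $(z',\rho)=(0,1)$ are bounded by the norm of the old pair. So it suffices to work at $(z,\tau)=(0,1)$.

There, by \eqref{gK}, the components of $g_K$, $g_K^{-1}$, $\Ric$, $dF$, $\mathcal H$, $V$ and $dV$ are polynomials in these derivatives, in $W^{-1}$, and in the entries of $h^{-1}$. They arise from a fixed number of differentiations, products and contractions. So they have degree at most $C$, at most $m^C$ terms, and coefficients at most $m^C$. Since the admissible pairs form a convex set, the mean value theorem gives the result.
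\end{proof}

We now construct the local example. Let
\[
\mathcal B=\{|z|\le\tfrac1{10},\ 2\le\tau\le\tfrac52\}.
\]

\begin{lemma}\label{bump}
There are smooth functions $\beta,\eta$ of the two variables $(|z|^2,\rho)\in[0,\infty)^2$, vanishing for $|z|^2+\rho\geq\frac34$ and of size $O(\varepsilon)$ in $C^4$ in these variables, for which \eqref{pair} satisfies
\begin{equation}\label{est}
\begin{gathered}
\Ric\geq-2(m+1)-\frac Cm,\qquad\mathcal H\geq(2-C\varepsilon)m\,g,\\
|V|+|\nabla V|\le C\varepsilon^2m,\qquad\big||\nabla F|-2m\big|\le C\varepsilon,
\end{gathered}
\end{equation}
and $|\nabla F|\geq2m+3\varepsilon$ on $\mathcal B$.
\end{lemma}

\begin{proof}
We start in the coordinates of Section \ref{S5}. Fix $b\in C_0^\infty((\frac14,\frac34))$ with $b(y)=-8\ln y$ on $[\frac13,\frac23]$. Write $D=y\partial_y$, and set
\[
\psi=-\ln y+\varepsilon b,\qquad\xi=\ln\psi''-2\psi,\qquad\kappa=\xi''/\psi''.
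\]
With $\mu=\varepsilon D(D-1)b$, we have
\[
\psi''=y^{-2}(1+\mu),\qquad\xi=\mu-2\varepsilon b+O(\varepsilon^2),\qquad\kappa=D(D-1)\xi+O(\varepsilon^2).
\]
On $\{y>0,\ s=|z|^2e^\psi<1\}$ define, as functions of $(s,y)$,
\begin{align*}
\Phi&=-\ln(1-s)+\psi+\frac\xi{m+1},\qquad\gamma=-\frac14\xi+\frac12(1-s)D\xi,\\
F&=m\ln(1-s)+\Big(m-\frac12\Big)\int_1^y\sqrt{\psi''}-\frac14\ln\psi''+\gamma.
\end{align*}
For $y\notin[\frac14,\frac34]$ we have $\Phi=-\ln(y-|z|^2)$ and $dF=-m\,d\Phi$, which is the model. So we only need to compute for $(s,y)\in[0,1)\times[\frac14,\frac34]$. The error terms below are estimated in $C^1$ in these two variables.

In the notation of \eqref{calabi},
\[
x=\frac s{1-s},\quad\Theta=\frac s{(1-s)^2},\quad B=\frac{a\psi''}{1-s},\quad\text{where }a=1+\frac{(1-s)\kappa}{m+1}.
\]
Hence $\ln\det g-(m+1)\Phi=\ln a$. Also $|\nabla s|+|\nabla y|\le C$, the function $y$ is pluriharmonic, and the complex Hessian of $s$ lies between $0$ and $2g$. So the complex Hessian of $\ln a$ lies between $\pm\frac Cmg$. This proves the Ricci bound.

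Formula \eqref{lap} now reads
\[
\frac a{4(1-s)}\Delta v=as(1-s)v_{ss}+\big(an-s(a-1)\big)v_s+\frac{v_{yy}}{\psi''}.
\]
Take $v=e^F$ and divide by $v$. The first two terms on the right give
\[
-m(m-1)-m(1-s)\kappa+m(1-2s)\gamma_s+O(1),
\]
and the last gives $m(m-1)+2m\gamma_y/\sqrt{\psi''}+O(1)$. Our choice of $\gamma$ satisfies
\[
(1-2s)\gamma_s+2D\gamma=(1-s)D(D-1)\xi.
\]
Therefore $V=O(\varepsilon^2m+1)=O(\varepsilon^2m)$, and the same bound holds for $|\nabla V|$.

Next, $(1-s)F_s=-m-\frac12(1-s)D\xi$ and
\[
\frac{F_y}{\sqrt{\psi''}}=m-\frac14(D+1)\mu-\frac14D\xi+\frac12(1-s)D^2\xi+O(\varepsilon^2).
\]
By \eqref{lap},
\begin{align*}
\frac14|\nabla F|^2&=s(1-s)^2F_s^2+\frac{1-s}{a\psi''}F_y^2\\
&=m^2+\frac m2(1-s)\big(D\xi-(D+1)\mu\big)+O(\varepsilon^2m).
\end{align*}
This means that
\begin{equation}\label{gain}
|\nabla F|=2m-\frac\varepsilon2(1-s)D(D+1)b+O(\varepsilon^2).
\end{equation}

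We pass to the form \eqref{pair}. Let $r=e^{-\Phi}=e^{-\xi/(m+1)}(e^{-\psi}-|z|^2)$ and $\rho=1/\tau=r/r_y$, the derivative being taken with $z$ fixed. If $|z|^2\geq\frac34$, then $y>\frac34$ on our domain and we are in the model. If $|z|\le1$, then $r/r_y$ differs from $y-|z|^2$ by a function of $(|z|^2,y)$ which is supported in $\frac14\le y\le\frac34$ and is $O(\varepsilon)$ in each $C^l$. So we can solve for $y=Y(|z|^2,\rho)$, smoothly up to $\rho=0$, with $Y=|z|^2+\rho+O(\varepsilon)$ in each $C^l$. The Legendre transform $K=\Phi+\tau y-1$ satisfies $K_\tau=y$, so $g=g_K$. It follows that \eqref{pair} holds with
\[
\beta=Y-|z|^2-\rho-\rho\ln r_y,\qquad\eta=\ln r_y+\frac1m(F+m\Phi),
\]
evaluated at $y=Y$. The terms $\ln(1-s)$ cancel in $F+m\Phi$, and this function is constant for $y\le\frac14$, zero for $y\geq\frac34$, and zero for $\varepsilon=0$. So $\beta$ and $\eta$ have the stated support and size.

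On $\mathcal B$ we have $\frac13\le y\le\frac23$ and $s\le\frac1{10}$. There $D(D+1)b=-8$, and \eqref{gain} gives $|\nabla F|\geq2m+3\varepsilon$.

It remains to bound $\mathcal H$. By unitary symmetry, each tangent vector is tangent to a totally geodesic submanifold $\{z\in\Pi\}$, with $\Pi\subset\mathbb C^n$ a complex linear $2$-plane. The induced metric is \eqref{gK} with $n=2$, and the tensor $\mathcal H/m$ depends only on the metric and on $F/m=-\ln\tau+\eta$. Lemma \ref{lip} in complex dimension $3$ therefore gives $\mathcal H/m\geq(2-C\varepsilon)g$.
\end{proof}

We insert copies of this pair at the scales $\tau_j=e^{2mj}$, $j\geq1$. Starting from $(K_0,F_0)$, we define $(K_j,F_j)$ inductively, with $K_j-K_0$ and $F_j-F_0$ periodic in $z$ under $\mathbb Z^{2n}$. Let
\[
H_j(z)=\lim_{\tau\to\infty}\tau^{-1}\big((K_j)_{\alpha\bar\beta}\big).
\]
A \emph{$j$-chart at $z_0$} consists of coordinates $\zeta=L(z-z_0)$, $\tau'=\tau/\tau_j$, where $L$ is complex linear and $|Lv|^2=\tau_jH_{j-1}(z_0)(v,v)$. Write $E_j(z_0,R)=\{|\zeta|<R\}$. Choose a maximal set $S_j$ in the torus $\mathbb T=\mathbb C^n/\mathbb Z^{2n}$ such that the ellipsoids $E_j(z_0,1)$, $z_0\in S_j$, are disjoint. To obtain $(K_j,F_j)$, add to $(K_{j-1},F_{j-1})$ the functions
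\[
\big(\tau'\beta(|\zeta|^2,1/\tau'),\ m\,\eta(|\zeta|^2,1/\tau')\big)
\]
in a $j$-chart at each point of $S_j$. They are supported over $E_j(z_0,1)$, in $\{\tau\geq\frac43\tau_j\}$. The next lemma shows that the construction is well defined and that different scales hardly interact.

\begin{lemma}\label{scales}
For all $j\geq1$ and all $z_0$ the following hold.

\textup{(a)} In a $j$-chart at $z_0$, on $\{|\zeta|<4,\ \tau'\geq1\}$, the functions $(K_{j-1},F_{j-1})$ are given up to trivial terms by a pair of norm at most $e^{-m/2}$.

\textup{(b)} $\frac12H_{j-1}(z_0)\le H_{j-1}\le2H_{j-1}(z_0)$ on $E_j(z_0,4)$, and $\frac12H_{j-1}\le H_j\le2H_{j-1}$ everywhere.
\end{lemma}

\begin{proof}
Assume (b) for all indices $i<j$. Then $H_{j-1}\geq2^{1-j}I$, so $j$-charts exist, and the sets $E_j(z_0,4)$ are small and embed in $\mathbb T$.

Fix $i<j$, and write the terms added at step $i$ in an $i$-chart at $z_0$, as a pair $(\tilde\beta,\tilde\eta)$. If $E_i(z_1,1)$ meets $E_i(z_0,1)$, then $H_{i-1}(z_1)$ and $H_{i-1}(z_0)$ agree within a factor $4$ by (b). As the supports at step $i$ are disjoint, $(\tilde\beta,\tilde\eta)$ has norm at most $m^C$ over $E_i(z_0,1)$. In the $j$-chart at $z_0$ this pair becomes
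\[
\big(\lambda^{-2}\tilde\beta(\lambda T\zeta,\lambda^2\rho),\ \tilde\eta(\lambda T\zeta,\lambda^2\rho)\big),\qquad\lambda=e^{-m(j-i)},
\]
where $T$ is complex linear and $\|T\|\le2^{j-i}$ by (b). Expand at $(\zeta,\rho)=(0,0)$. Up to a remainder of norm at most $m^C(16e^{-m})^{j-i}$ on $\{|\zeta|<4\}\times[0,1]$, the first entry is a polynomial of degree $2$ in $\zeta,\bar\zeta$ plus a multiple of $\rho$, and the second entry is constant.

Sum over $i<j$. By the definition of a $j$-chart, the Hermitian parts of these polynomials, together with the one coming from $K_0$, add up to $|\zeta|^2$. The other Taylor terms contribute trivial terms. The remainders have total norm at most $m^Ce^{-m}\le e^{-m/2}$. This proves (a).

By (a), $\tau_jH_{j-1}$ is within $Cme^{-m/2}$ of the identity in the chart, in operator norm. Over each ellipsoid used at step $j$, in its own chart, this matrix is changed by $O(\varepsilon)$ in operator norm, since $\beta$ depends on $\zeta$ only through $|\zeta|^2$. This proves (b).
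\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $N$ be the circle bundle over $\mathbb T$ with connection form $dt-\mathrm{Im}(\bar z\cdot dz)$, $t\in\mathbb R/\mathbb Z$, and let $M=(0,\infty)\times N$. The locally finite limits $K=\lim K_j$ and $F=\lim F_j$ define a K\"ahler metric $g_K$ and a function $F$ on $M$.

For $\tau\le\tau_1$ they coincide with the model. For $\tau_j\le\tau\le\tau_{j+1}$ we have $(K,F)=(K_j,F_j)$. By Lemma \ref{scales}, near any such point there is a $j$-chart in which $(K,F)$ is given by an admissible pair within $e^{-m/2}$ of either the zero pair or the pair of Lemma \ref{bump}. By Lemma \ref{lip}, the estimates \eqref{est} therefore hold on all of $M$. In the same way, $|\nabla F|\geq2m+\frac52\varepsilon$ on the union $\mathcal B_j\subset M$ of the copies of $\mathcal B$ in the $j$-charts at the points of $S_j$. Moreover, $\frac12\le\tau^2W\le2$ and $\frac m2\le-\tau F_\tau\le2m$. So $M$ is complete, and $F$ is proper and onto.

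Lemma \ref{stable} gives a harmonic function $u>0$ with $|\nabla u-u\nabla F|\le C\varepsilon^2u$. Averaging over the circle action preserves this inequality, so we may assume that $u$ is independent of $t$. Then $f=\ln u$ satisfies
\begin{equation}\label{f}
m\le|\nabla f|\le3m,\qquad\frac m3\le-\tau f_\tau\le3m,\qquad|\nabla f|\geq2m+2\varepsilon\ \text{ on }\mathcal B_j.
\end{equation}

Let $A>0$ be the flux of $\nabla u$ through the level sets of $f$, which are compact. Computing it on $\{\tau=\tau_j\}$ instead, we get
\[
A=\int_{\mathbb T}\frac2W|u_\tau|\det h\,dz\le12m\,\tau_j\int_{\mathbb T}(u\det h)(z,\tau_j)\,dz.
\]
By the maximality of $S_j$ and Lemma \ref{scales}(b), the sets $E_j(z_0,3)$ with $z_0\in S_j$ cover $\mathbb T$. In the $j$-chart at such a point we have $C^{-1}I\le h\le CI$ on $\{|\zeta|\le3,\ 1\le\tau'\le3\}$. By \eqref{f}, both $u$ and $\det h$ vary there by a factor at most $e^{Cm}$. The balls $|\zeta|\le3$ and $|\zeta|\le\frac1{10}$ have volume ratio $30^{2n}$, and the volume element is $\frac12\tau_j\det h\,d\zeta\,d\tau'\,dt$. Summing over $S_j$ gives
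\begin{equation}\label{mass}
\int_{\mathcal B_j}u\geq e^{-Cm}A\qquad\text{for every }j\geq1.
\end{equation}

Take $\phi_T$ as in \eqref{phiT}; it now has compact support. By the co-area formula and \eqref{f},
\[
\int_Mu|\nabla\phi_T|^2=\frac{2A}T,\qquad\frac{2AT}{9m^2}\le\int_Mu\phi_T^2\le\frac{4AT}{m^2}.
\]
On $\mathcal B_j$ we have $|f|\le6m^2j+c$, with $c$ independent of $j$. So for large $T$ at least $T/(7m^2)$ of the disjoint sets $\mathcal B_j$ lie in $\{\phi_T=1\}$. By \eqref{mass},
\begin{equation}\label{fraction}
\int_{\bigcup_j\mathcal B_j}u\phi_T^2\geq e^{-Cm}\int_Mu\phi_T^2.
\end{equation}

Finally, multiply the metric by $1+C/m^2$, so that $\Ric\geq-2(m+1)$. The function $u$ remains harmonic, \eqref{fraction} is unchanged, and $|\nabla\ln u|\geq2m+\varepsilon$ on each $\mathcal B_j$. Hence
\[
\int_Mu|\nabla\ln u|^p\phi_T^2\geq e^{-Cm}\Big(1+\frac\varepsilon{2m}\Big)^p(2m)^p\int_Mu\phi_T^2.
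\]
Since $\varepsilon$ and $C$ are absolute, there is an absolute $C_0$ such that $e^{-Cm}(1+\frac\varepsilon{2m})^p\geq2$ for $p\geq C_0m^2$. Letting $T\to\infty$ along a sequence proves the theorem.
\end{proof}

\begin{thebibliography}{WYZR}

\bibitem[BCS]{BCS} M. Batista, M. P. Cavalcante and N. Santos, \emph{The $p$-hyperbolicity of infinity volume ends and applications}, arXiv:1301.2821.

\bibitem[Bl]{Bl} J. Bland, \emph{The Einstein--K\"ahler metric on $\{|z|^2+|w|^{2p}<1\}$}, Michigan Math. J. 33 (1986).

\bibitem[Ca]{Ca} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem[CC]{CC} Y.-W. L. Cho and Y.-J. Choi, \emph{Bottom of the spectrum of complete noncompact K\"ahler manifolds}, arXiv:2606.18740.

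\bibitem[L]{L} P. Li, \emph{On the structure of complete K\"ahler manifolds with nonnegative curvature near infinity}, Invent. Math. 99 (1990).

\bibitem[LT]{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. 35 (1992).

\bibitem[LW1]{LW1} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum}, J. Differential Geom. 58 (2001).

\bibitem[LW2]{LW2} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. 62 (2002).

\bibitem[LW3]{LW3} P. Li and J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[Liu]{Liu} G. Liu, \emph{K\"ahler manifolds with Ricci curvature lower bound}, Asian J. Math. 18 (2014), 69--100.

\bibitem[M]{M} O. Munteanu, \emph{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. 83 (2009).

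\bibitem[MSW]{MSW} O. Munteanu, C.-J. Sung and J. Wang, \emph{Poisson equation on complete manifolds}, Adv. Math. 348 (2019).

\bibitem[MW]{MW} O. Munteanu and L. Wang, \emph{Gradient estimate for harmonic functions on K\"ahler manifolds}, Trans. Amer. Math. Soc. 372 (2019), 8759--8791; arXiv:1905.02769.

\bibitem[PP]{PP} H. Pedersen and Y. S. Poon, \emph{Hamiltonian constructions of K\"ahler--Einstein metrics and K\"ahler metrics of constant scalar curvature}, Comm. Math. Phys. 136 (1991).

\bibitem[SW]{SW} C.-J. Sung and J. Wang, \emph{Sharp gradient estimate and spectral rigidity for $p$-Laplacian}, Math. Res. Lett. 21 (2014).

\bibitem[WYZR]{WYZR} A. Wang, W. Yin, L. Zhang and G. Roos, \emph{The K\"ahler--Einstein metric for some Hartogs domains over bounded symmetric domains}, arXiv:math/0501223.

\bibitem[Y1]{Y1} S. T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975).

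\bibitem[Y2]{Y2} S. T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978).

\end{thebibliography}
\end{document}
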